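\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{con}{Conjecture}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Zeros of periodic Dirichlet series by turning one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saias and Weingartner proved that a Dirichlet series with periodic
coefficients, unless it is a Dirichlet polynomial times a Dirichlet
$L$-function, has $\asymp T$ zeros up to height $T$ in every strip
$1/2<\sigma_1<\R s<\sigma_2\le 1+\eta$, for some $\eta>0$. We give a simpler,
self-contained proof, in which one argument serves on both sides of the line
$\R s=1$. It uses neither universality nor a fixed point theorem. The zeros
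come from the argument principle, applied to the variable attached to a single
prime.
\end{abstract}

\section{Introduction}

Write $L_\chi(s)$ for the $L$-function of a Dirichlet character $\chi$. The
background to this paper is the

\begin{con}(Generalized Riemann Hypothesis)
If $L_\chi(s)=0$, then $\R s\le 1/2$.
\end{con}

Sums of $L$-functions behave very differently. Davenport and Heilbronn
\cite{DH} found examples that vanish even in $\R s>1$, and Saias and
Weingartner \cite{SW} showed that this happens for every Dirichlet series with
periodic coefficients, apart from the obvious exceptions. Our purpose is to
simplify the proof of their result, which is Theorem \ref{thm4} below.

For a periodic sequence $a=(a_n)_{n\ge1}$, the series $\sum a_nn^{-s}$
continues to a function $F_a(s)$ that is holomorphic except perhaps for a simple
pole at $s=1$. Let $N_F(\sigma_1,\sigma_2,T)$ count, with multiplicity, the
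zeros of $F$ with $\sigma_1<\R s<\sigma_2$ and $|\I s|\le T$, and let
$N'_F(\sigma_1,\sigma_2,T)$ count the distinct ones. If $\psi$ is a primitive
character whose conductor $m$ divides $q$, let $E_{q,\psi}$ be the span of the
functions $d^{-s}L_\psi(s)$ with $d\mid q/m$.

The first step is a reduction to $L$-functions.

\begin{theorem}\label{thm1}
If $a$ has period $q$, then $F_a$ lies in the sum of the spaces $E_{q,\psi}$.
\end{theorem}

The substance of the matter is the lower bound.

\begin{theorem}\label{thm2}
Let $r\ge2$, let $\psi_1,\dots,\psi_r$ be distinct primitive characters, and let
$P_1,\dots,P_r$ be non-zero Dirichlet polynomials. For
$F=\sum_jP_jL_{\psi_j}$ there is an $\eta=\eta(F)>0$ such that, whenever
$1/2\le\sigma_1<\sigma_2\le1+\eta$ and $T$ is large enough,
\[
N'_F(\sigma_1,\sigma_2,T)\gg_{F,\sigma_1,\sigma_2}T .
\]
\end{theorem}

It is matched by an upper bound.

\begin{theorem}\label{thm3}
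If $a$ is periodic and non-zero, $\sigma_1>1/2$ and $T\ge1$, then
\[
N_{F_a}(\sigma_1,+\infty,T)\ll_{a,\sigma_1}T .
\]
\end{theorem}

Together these give the main theorem of \cite{SW}.

\begin{theorem}\label{thm4}
Let $a$ have period $q$, and suppose that $F_a$ lies in none of the spaces
$E_{q,\psi}$. There is an $\eta=\eta(a)>0$ such that, whenever
$1/2<\sigma_1<\sigma_2\le1+\eta$ and $T$ is large enough,
\[
N_{F_a}(\sigma_1,\sigma_2,T)\asymp N'_{F_a}(\sigma_1,\sigma_2,T)\asymp T ,
\]
with implied constants depending on $a$, $\sigma_1$ and $\sigma_2$.
\end{theorem}

Indeed, Theorem \ref{thm1} writes $F_a=\sum_\psi P_\psi L_\psi$ with
$P_\psi L_\psi\in E_{q,\psi}$, and the hypothesis forces at least two of the
$P_\psi$ to be non-zero. Theorems \ref{thm2} and \ref{thm3} then give
$T\ll N'_{F_a}\le N_{F_a}\ll T$.

\begin{remark}
Two further results of \cite{SW} are not needed for Theorem \ref{thm4} and are
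not reproved here: the orthogonality of the spaces $E_{q,\psi}$, and the
explicit dependence on $\sigma_1$ in Theorem \ref{thm3}.
\end{remark}

Theorem \ref{thm1} goes back to Codec\`a, Dvornicich and Zannier \cite{CDZ},
and Theorem \ref{thm3} to Steuding \cite[Chapter 11]{St}. We include short
proofs of both.

The proof of Theorem \ref{thm2} in \cite{SW} has two unrelated halves. For
$\R s<1$ it quotes a theorem of Kaczorowski and Kulas \cite{KK}, which rests on
a strong form of joint universality. For $\R s>1$ it prescribes exactly the
values of $r$ twisted infinite Euler products. To do so it solves a linearized
system, continuously in a parameter in $\mathbb C^r$, and then removes the
non-linear terms with Brouwer's fixed point theorem. The generalizations by
Booker and Thorne \cite{BT} and Righetti \cite{Ri}, and the variant of
Pa\'nkowski and Righetti \cite{PR}, keep both of these steps.

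We need only approximate values of finite Euler products at one point
$\sigma_0\le 1$, and a greedy choice supplies them (Lemma \ref{lem1}). Set aside
one prime $\ell$ and treat $\ell^{-s}$ as a free variable $z$. We choose two
twists of the other primes, one giving no zero in $|z|<\ell^{-\sigma}$ and the
other giving one zero. On the way from the first twist to the second, a zero
must cross the circle $|z|=\ell^{-\sigma}$ (Lemma \ref{lem2}). The two choices
are stable under small changes of $\sigma$, so the case $\sigma_0=1$ already
reaches into $\R s>1$. This is the new part of the proof.

The other ingredients are old. Twisting is the method of \cite{DH}. Lemma
\ref{lem1} is a denseness statement in the manner of Bohr and Courant
\cite{BC}, with the primes sorted into residue classes as in \cite{SW}. The
invariance of a one-variable zero count along a zero-free torus is familiar from
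the theory of amoebas \cite{FPT}. In another problem, Li \cite{Li} also works
with one prime variable at a time, using the maximum principle to obtain a twist
with a zero somewhere in $\R s>1$. Lemma \ref{lem3} is a classical mean value
estimate, which we prove by the device of Gallagher \cite{Ga}, and Lemma
\ref{lem4} is a form of Bagchi's limit theorem \cite{Ba}.

Besides textbook analysis we quote two facts. The first is Dirichlet's theorem
that $\sum_{p\equiv b\,(q)}1/p=\infty$ when $(b,q)=1$. The second is the
Kronecker--Weyl theorem: for a continuous function $h$ on the torus indexed by
the primes $p\le N$, the mean of $h\big((p^{-it})_{p\le N}\big)$ over
$T\le t\le2T$ tends to the Haar integral of $h$ as $T\to\infty$.

\section{Proof of Theorem 1}

Sort the integers $n$ according to $d=(n,q)$, so that $n=dk$ with $(k,q/d)=1$.
On these $k$, the function $k\mapsto a_{dk}$ is a linear combination of the
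characters $\chi$ modulo $q/d$. Hence $F_a$ is a linear combination of the
functions $d^{-s}L_\chi(s)$. If $\chi$ is induced by the primitive character
$\psi$ of conductor $m$, then
\[
d^{-s}L_\chi(s)=\sum_{e\mid q/d}\mu(e)\psi(e)\,(de)^{-s}L_\psi(s).
\]
In a non-zero term, $e$ and $m$ are coprime divisors of $q/d$, so $de\mid q/m$.
The function therefore lies in $E_{q,\psi}$. \qed

\section{Preparation for Theorem 2}

Let $q$ be a common multiple of the conductors of the $\psi_j$. These induce
distinct, hence linearly independent, characters modulo $q$. By Dirichlet's
theorem we can fix a prime $\ell>q$ with $\psi_1(\ell)\ne\psi_2(\ell)$, so large
that $P_j(s)=\sum_{k<\ell}c_{j,k}k^{-s}$ for every $j$.

Let $\Omega$ be the set of completely multiplicative functions $\omega$ of
modulus $1$. It is a product of circles, one for each prime, and we give it the
Haar probability measure. For $\omega\in\Omega$, $Y\ge\ell$ and $\R s>0$, put
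\begin{align*}
A_j(s,\omega)&=\sum_{k<\ell}\frac{c_{j,k}\,\omega(k)}{k^{s}}
\prod_{\substack{p\le Y\\ p\ne\ell}}
\Big(1-\frac{\psi_j(p)\omega(p)}{p^{s}}\Big)^{-1},\\
H_j(s,\omega)&=A_j(s,\omega)
\Big(1-\frac{\psi_j(\ell)\omega(\ell)}{\ell^{s}}\Big)^{-1}.
\end{align*}
Both depend only on the $\omega(p)$ with $p\le Y$, and $A_j$ does not depend on
$\omega(\ell)$.

\begin{lemma}\label{lem1}
Let $1/2<\sigma_0\le1$, $v\in\mathbb C^r$ and $\varepsilon>0$. For every
sufficiently large $Y$ there is an $\omega$ with
$|A_j(\sigma_0,\omega)-v_j|<\varepsilon$ for all $j$.
\end{lemma}

\begin{proof}
We may assume that no $v_j$ is zero. Let $0<\delta<1/2$, and take $y\ge\ell$
with $\sum_{p>y}p^{-2\sigma_0}<\delta^2$. Choose a real $\tau$ with
$P_j(\sigma_0+i\tau)\ne0$ for all $j$, and set $\omega(p)=p^{-i\tau}$ for
$p\le y$. The value of $A_j(\sigma_0,\omega)$ for $Y=y$ is then non-zero, so we
can write it as $v_je^{-w_j}$. By linear independence there are complex numbers
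$u_b$, indexed by the reduced classes $b$ modulo $q$, with
$\sum_b\psi_j(b)u_b=w_j$ for all $j$.

In each class $b$, go through the primes $p>y$ in order, and choose $\omega(p)$
so that the step $\omega(p)p^{-\sigma_0}$ points from the sum of the earlier
steps towards $u_b$ (in any direction, if that sum equals $u_b$). The distance
$d$ to $u_b$ becomes $|d-p^{-\sigma_0}|$. The steps are shorter than $\delta$
and have infinite total length, so the distance eventually falls below $\delta$
and stays there. Since $|\log(1-z)+z|\le|z|^2$ for $|z|\le1/2$, we get
\[
\Big|-\sum_{y<p\le Y}\log\Big(1-\frac{\psi_j(p)\omega(p)}{p^{\sigma_0}}\Big)
-w_j\Big|\le q\delta+\delta^2
\]
for all large $Y$. Thus $A_j(\sigma_0,\omega)=v_je^{\theta_j}$ with
$|\theta_j|\le(q+1)\delta$, and it suffices to take $\delta$ small.
\end{proof}

\begin{lemma}\label{lem2}
Let $1/2<\sigma_0\le1$. There are $Y\ge\ell$, $\delta>0$ and
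$0<\eta<\sigma_0-1/2$ such that, for all real $\sigma$ with
$|\sigma-\sigma_0|\le\eta$, the following hold.
\begin{enumerate}
\item[(i)] We have $r\sum_{n>Y}n^{-2\sigma}<\delta^2$.
\item[(ii)] If $\rho\in\mathbb C^r$ and $|\rho_j-1|<\delta$ for all $j$, then
$\sum_j\rho_jH_j(\sigma,\omega)=0$ for some $\omega\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in\mathbb C^r$ and $|z|<1$, let
\[
f_v(z)=\sum_{j=1}^r\frac{v_j}{1-\psi_j(\ell)z}.
\]
For $v^0=(1,0,\dots,0)$ and $v^1=(1,-1,0,\dots,0)$ this gives
\[
f_{v^0}(z)=\frac1{1-\psi_1(\ell)z},\qquad
f_{v^1}(z)=\frac{(\psi_1(\ell)-\psi_2(\ell))\,z}
{(1-\psi_1(\ell)z)(1-\psi_2(\ell)z)} .
\]
The first function has no zero, and the second has only a simple zero at $0$.
Both are bounded away from zero on the annulus
$\ell^{-2}\le|z|\le\ell^{-1/2}$. By Rouch\'e's theorem there is a
$\delta\in(0,1)$ such that, for $k=0,1$ and $1/2\le\sigma\le2$,
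\begin{equation}\label{count}
\max_j|v_j-v^k_j|<3\delta\ \Longrightarrow\
f_v\text{ has exactly $k$ zeros in }|z|<\ell^{-\sigma}.
\end{equation}

By Lemma \ref{lem1} we can choose $Y$, $\omega_0$ and $\omega_1$ so that (i) and
\begin{equation}\label{ends}
|A_j(\sigma,\omega_k)-v^k_j|<\delta\qquad(1\le j\le r,\ k=0,1)
\end{equation}
hold at $\sigma=\sigma_0$. These are finitely many strict inequalities between
continuous functions of $\sigma>1/2$. They therefore persist for
$|\sigma-\sigma_0|\le\eta$, if $\eta$ is small.

Fix such a $\sigma$, take $\rho$ as in (ii), and put
$v(\omega)=(\rho_jA_j(\sigma,\omega))_{j}$. By \eqref{ends}, each coordinate of
$v(\omega_k)-v^k$ has modulus less than $\delta(1+\delta)+\delta<3\delta$. By
\eqref{count}, the number of zeros of $f_{v(\omega)}$ in $|z|<\ell^{-\sigma}$ is
$0$ at $\omega_0$ and $1$ at $\omega_1$. Join $\omega_0$ to $\omega_1$ by a path
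in $\Omega$. If $f_{v(\omega)}$ never vanished on $|z|=\ell^{-\sigma}$, the
argument principle would make this number constant along the path. So
$f_{v(\omega)}(z)=0$ for some $\omega$ and some $z$ with $|z|=\ell^{-\sigma}$.
Now reset $\omega(\ell)$ to $z\ell^{\sigma}$. This does not change $v(\omega)$,
and it gives $\sum_j\rho_jH_j(\sigma,\omega)=f_{v(\omega)}(z)=0$.
\end{proof}

The next two lemmas are the standard passage from twists to vertical shifts.
They hold for $F=F_a$ with any periodic $a$. For $1/2<\alpha<c$, let $D$ be the
disc $|s-c|<c-\alpha$, and let $B$ be the Hilbert space of holomorphic functions
on $D$ with $\|g\|^2=\iint_D|g|^2<\infty$. On each compact subset of $D$ we have
$|g|\ll\|g\|$. For $t\ge c$, the function $F_t(s)=F(s+it)$ belongs to $B$. Put
$F_{N,t}(s)=\sum_{n\le N}a_nn^{-s-it}$.

\begin{lemma}\label{lem3}
For each $N\ge0$,
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}\|F_t-F_{N,t}\|^2\,dt
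\ll_D\sum_{n>N}|a_n|^2n^{-2\alpha}.
\]
\end{lemma}

\begin{proof}
Let $b_n=a_n$ for $n>N$ and $b_n=0$ otherwise, and let $G(s)$ be the
continuation of $\sum b_nn^{-s}$. If $\kappa$ is the mean of $a$, then
$\sum_{n\le x}b_n=\kappa x+O_{a,N}(1)$. For large $T$, put $\lambda=1+1/T$ and
\[
\Delta(x)=\sum_{x<n\le\lambda x}b_n-\frac{\kappa x}{T}\,\mathbf 1_{x\ge T}.
\]
Then $\Delta(x)\ll_{a,N}1$, and $\Delta(x)=0$ for $x<1/2$. Termwise integration
for $\R s>1$, followed by analytic continuation, gives
\[
M(s):=\int_0^\infty\Delta(x)x^{-s-1}\,dx
=G(s)\,\frac{\lambda^s-1}{s}-\frac{\kappa T^{-s}}{s-1}\qquad(\R s>0).
\]
Let $s=\sigma+it$ with $\alpha\le\sigma\le2c$ and $T/2\le t\le5T/2$. The
argument $t\log\lambda$ of $\lambda^s$ lies in $[1/4,5/2]$, so
$|\lambda^s-1|\gg1$ and $G(s)\ll T|M(s)|+|\kappa|T^{-\alpha}$. For $x<T$ the
interval $(x,\lambda x]$ contains at most one integer. Hence, by Plancherel's
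theorem,
\begin{align*}
\frac1{2\pi}\int_{-\infty}^\infty|M(\sigma+it)|^2\,dt
&=\int_0^\infty|\Delta(x)|^2x^{-2\sigma-1}\,dx\\
&\le\sum_n|b_n|^2\int_{n/\lambda}^nx^{-2\sigma-1}\,dx+O_{a,N}(T^{-2\alpha}).
\end{align*}
The last integral is $\ll_c n^{-2\alpha}/T$. Therefore
\[
\frac1T\int_{T/2}^{5T/2}|G(\sigma+it)|^2\,dt
\ll_c\sum_n|b_n|^2n^{-2\alpha}+O_{a,N}(T^{1-2\alpha}),
\]
and integration over $D$ finishes the proof.
\end{proof}

The functions $\omega\mapsto\omega(n)$ are orthonormal, and
$\|n^{-s}\|\ll n^{-\alpha}$. So for any bounded sequence $(b_n)$, the series
$\sum b_n\omega(n)n^{-s}$ converges in $L^2(\Omega;B)$. A subsequence of its
partial sums converges in $B$ almost surely. Thus, for almost every $\omega$,
the sum agrees with the absolutely convergent series at all points of $D$ with
$\R s>1$. Let $X(\omega)\in B$ denote the sum for $b_n=a_n$.

\begin{lemma}\label{lem4}
If $U\subset B$ is open and $\Prob(X\in U)>0$, then the set of $t\in[T,2T]$ with
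$F_t\in U$ has measure $\gg T$ for all large $T$.
\end{lemma}

\begin{proof}
The function $\phi(g)=\min(1,\operatorname{dist}(g,B\setminus U))$ is
$1$-Lipschitz and is positive exactly on $U$. If $X_N$ is the $N$th partial sum
of $X$, the Kronecker--Weyl theorem gives
\[
\frac1T\int_T^{2T}\phi(F_{N,t})\,dt\longrightarrow\E\,\phi(X_N)
\qquad(T\to\infty).
\]
Let $N\to\infty$. By Lemma \ref{lem3}, the convergence of $X_N$ to $X$ and the
Cauchy--Schwarz inequality, the mean of $\phi(F_t)$ over $[T,2T]$ tends to
$\E\,\phi(X)>0$. Since $\phi\le\mathbf 1_U$, the lemma follows.
\end{proof}

\section{Proof of Theorem 2}

Each $k^{-s}L_{\psi_j}(s)$ has periodic coefficients, so $F=F_a$ for a periodic
sequence $a$. This sequence is non-zero. Indeed, if $k$ is the least index for
which some $c_{j,k}\ne0$, then $a_{kp}=\sum_jc_{j,k}\psi_j(p)$ for all primes
$p\ge\ell$. By linear independence and Dirichlet's theorem, this is non-zero for
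some $p$.

Let $\eta$ be the number that Lemma \ref{lem2} provides for $\sigma_0=1$. Given
$1/2\le\sigma_1<\sigma_2\le1+\eta$, fix $\sigma\in(\sigma_1,\sigma_2)$. Lemma
\ref{lem2} with $\sigma_0=\min(\sigma,1)$ gives $Y$ and $\delta$ for which (i)
and (ii) hold at $\sigma$. Take $c=2$ and $1/2<\alpha<\sigma$, so that $D$
contains $\sigma$ and meets $\R s>1$. Let $U$ be the set of $g\in B$ that are
not identically zero and have a zero in the strip $\sigma_1<\R s<\sigma_2$. By
Hurwitz's theorem, $U$ is open. We show that $\Prob(X\in U)>0$.

Split $\omega=(\omega',\omega'')$ into its values at the primes $p\le Y$ and
$p>Y$, and define, in the $L^2$ sense above,
\[
R_j(s,\omega'')=\sum_{p\mid n\,\Rightarrow\,p>Y}
\frac{\psi_j(n)\omega(n)}{n^{s}} .
\]
Discard a null set of $\omega''$, so that each $R_j$ lies in $B$ and agrees with
its series where $\R s>1$. For every remaining $\omega''$ and \emph{every}
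$\omega'$, the element
\[
G(\omega',\omega'')=\sum_{j=1}^rH_j(\cdot,\omega')\,R_j(\cdot,\omega'')
\]
of $B$ equals $\sum a_n\omega(n)n^{-s}$ where $\R s>1$, by the Euler product.
It follows that $G=X$ almost surely. It also follows, from the uniqueness of
Dirichlet coefficients, that $G(\omega',\omega'')$ is never the zero function.

By orthonormality and (i),
\[
\E\sum_{j=1}^r|R_j(\sigma,\omega'')-1|^2\le r\sum_{n>Y}n^{-2\sigma}<\delta^2 .
\]
So, for a set of $\omega''$ of positive measure, the numbers
$\rho_j=R_j(\sigma,\omega'')$ all satisfy $|\rho_j-1|<\delta$. For each such
$\omega''$, part (ii) gives an $\omega'$ for which $G(\omega',\omega'')$ vanishes
at $\sigma$, and hence lies in $U$. Since $G$ is continuous in $\omega'$, the
set of $\omega'$ with $G(\omega',\omega'')\in U$ is open as well as non-empty,
so it has positive measure. Fubini's theorem now gives $\Prob(X\in U)>0$.

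By Lemma \ref{lem4}, for a set of $t\in[T,2T]$ of measure $\gg T$, the function
$F$ has a zero in $D+it$ with real part in $(\sigma_1,\sigma_2)$. A given zero
lies in $D+it$ only for $t$ in an interval of length at most $4$. Hence
$N'_F(\sigma_1,\sigma_2,2T+2)\gg T$ for all large $T$. \qed

\section{Proof of Theorem 3}

Write $F=F_a$, and take $c>\max(1,\sigma_1)$ so large that, for $\R s\ge c$, the
first non-zero term of the series is at least twice the sum of the others in
modulus. Then $F$ has no zeros in $\R s\ge c$, and $|F(c+it)|\gg1$. Choose
$1/2<\alpha<\alpha'<\sigma_1$ and $c-\alpha'<R<c-\alpha$, and define $D$ and $B$
as before. Let $\nu(t)$ be the number of zeros of $F_t$ in $|s-c|<c-\alpha'$,
counted with multiplicity. By Jensen's formula, for $t\ge c$,
\[
\nu(t)\log\frac{R}{c-\alpha'}
\le\log\max_{|s-c|=R}\frac{|F_t(s)|}{|F_t(c)|}
\le\max_{|s-c|=R}\frac{|F_t(s)|}{|F_t(c)|}\ll\|F_t\| .
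\]
Lemma \ref{lem3} with $N=0$ therefore gives $\int_T^{2T}\nu(t)\,dt\ll T$ for
large $T$.

A zero $\beta+i\gamma$ of $F$ with $\beta>\sigma_1$ is counted by $\nu(t)$
whenever $|t-\gamma|<\sigma_1-\alpha'$. Hence there are $O(T)$ such zeros with
$T\le\gamma\le2T$. We sum over dyadic ranges, noting that only finitely many of
these zeros have bounded height. The zeros with $\gamma<0$ are handled by
applying the same bound to the sequence $(\overline{a_n})$. \qed

\end{document}
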